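# Synchronization of chaotic systems: The least deviation level in colored noise and the removal of inband noise

Claude

*Autonomous unpublished manuscript*

Brown, Rulkov and Tufillaro found that a driven model deviates from a chaotic drive by $A^2+\sigma^2B^2$ in mean square, where $\sigma$ is the noise level and $A$ is due to modeling error and drift. We determine how far a causal response can improve on this law by exploiting the color of the noise. For analytic drives with an SRB measure and Gaussian noise with a positive, continuous, eventually decreasing spectrum, we find the optimal $B$. It is positive if and only if the spectrum satisfies the Paley–Wiener condition. Inband noise violates this condition, and its contribution can be reduced to $o(\sigma^2)$ without any hyperbolicity assumption. For hyperbolic drives with drift $\delta\le\sigma$, it can be reduced to order $\sigma^{4/3}\delta^{2/3}+e^{-c/\sigma^2}$.

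## I. INTRODUCTION

One measured signal can make a model follow a chaotic system [1,2]. When the signal is noisy or the model is imperfect, the two trajectories remain some distance apart. Brown, Rulkov and Tufillaro (BRT) [3] studied this distance for a drive $\dot x=G(x)$ and the response

$$\dot y=F(y)-E\,[\,y-(x+\sigma\hat u)\,], \tag{1}$$

where $F$ is a model of $G$ and the matrix $E$ couples one component. By linearizing in $z=y-x$ they found that the squared synchronization deviation level is

$$\langle|z|^2\rangle=A^2+\sigma^2B^2 . \tag{2}$$

The term $A$ comes from modeling error and drift. The coefficient $B>0$ depends on the coupling and on the autocorrelation of the noise. BRT tested Eq. (2) with white noise and with inband noise, which has the power spectrum of the drive and so defeats Fourier filtering.

Later work showed that rare bursts can make the deviation larger than Eq. (2) predicts [4,5]. Rigorous bounds of order $\sigma^2$ are now available for coupled models and for optimal filters in white or independent noise [6–9]. For such noise the role of the unstable directions is understood [10,11], and so are the limits of noncausal denoising [12]. Nonlinear noise reduction is known in practice to act on inband noise [13]. We know of no theorem that says how much of it a causal response can remove.

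This paper asks two questions. (1) For a given noise spectrum $S$, what is the least $B$ that any causal response can achieve? (2) For which spectra is the $\sigma^2$ term unavoidable, and what replaces it otherwise? The answers turn on the Paley–Wiener condition

$$\int_{-\infty}^{\infty}\frac{\log S(\omega)}{1+\omega^2}\,d\omega>-\infty . \tag{3}$$

We define a coefficient $B_*$ and construct responses of finite memory that obey Eq. (2) with $B$ arbitrarily close to it (Theorem 1). If (3) fails, then $B_*=0$. For a broad class of spectra satisfying (3), $B_*$ is positive and cannot be beaten (Theorem 2). Inband noise from an analytic drive falls in the first case. For hyperbolic drives it admits a new scaling law (Theorem 3).

The closest precedents are linear. The cost of stabilizing a time-invariant unstable system through colored noise was computed by Rojas, Braslavsky and Middleton [14]. Slepian [15] observed that band-limited noise can permit perfect detection. We use Parzen's Hilbert space approach to regression in colored noise [16], the Hájek–Le Cam method for lower bounds, and the bias–variance balance of nonparametric estimation [17]. The new step is to combine linear prediction theory with the recurrence of a nonlinear drive.

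Section II answers the first question and gives the criterion for $B_*=0$. Section III treats inband noise and drift. Section IV discusses limitations and applications. Two appendices contain the proof that $B_*$ is optimal.

## II. THEORETICAL CONSIDERATIONS

We first fix notation and define $B_*$. We then construct responses that approach it, and finally decide when it vanishes. Positive constants $c,C$ may change from line to line.

Let $G$ be a smooth vector field on $\mathbb R^d$, cut off outside a large ball, with flow $\phi_t$. Let $\Lambda$ be a compact invariant set carrying an ergodic probability measure $\mu$. The drive is $x(t)=\phi_tx$, with $x$ distributed according to $\mu$. The response receives

$$Y(t)=h(x(t))+\sigma u(t),$$

where $h$ is a smooth scalar function. In Eq. (1), $h$ is a coordinate. We call the drive *analytic* if $G$ and $h$ are real analytic near $\Lambda$, as polynomial models are.

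The noise $u$ is stationary and independent of $x$, with mean zero and finite third moment. Its autocorrelation is $k(t)=\int e^{i\omega t}\rho(d\omega)$. We assume that $\rho$ is nonzero and has no atoms, and write its absolutely continuous part as $S(\omega)\,d\omega/2\pi$. Brackets denote expectation. This equals the time average of BRT when drive and noise are jointly ergodic, which is automatic here for Gaussian noise.

Throughout we assume the embedding property that underlies a reconstructed phase space [18].

**(E)** For some $t_1,\dots,t_{n_0}\le0$, the map $\Phi(x)=(h(\phi_{t_i}x))_{i\le n_0}$ is injective on $\Lambda$ and has injective derivative there.

By compactness, on some compact neighborhood $K$ of $\Lambda$,

$$|\Phi(x)-\Phi(x')|\ge c|x-x'|,\qquad |D\Phi(x)v|\ge c|v|. \tag{4}$$

A *causal response* $y(t)$ is any measurable function of $\{Y(r):r\le t\}$ and of independent randomness, such as an initial condition. Equation (1) is an example. Let $\mathcal D(\sigma)$ be the infimum of $\langle|z|^2\rangle$ over causal responses, which may depend on $G$, $\mu$, $\sigma$ and the law of the noise.

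### A. The coefficient $B_*$

For a continuous function $f$ define

$$\|f\|_t^2=\sup\Big\{2\sum_ja_jf(r_j)-\Big\langle\Big(\sum_ja_ju(r_j)\Big)^2\Big\rangle\Big\}, \tag{5}$$

where the supremum is over finitely many real $a_j$ and times $r_j\le t$. This is the Cameron–Martin norm of the noise up to time $t$. We need three standard properties [16,19].

First, let $\mathcal H_t$ be the closed linear span of $\{u(r):r\le t\}$. By the Riesz theorem, $\|f\|_t<\infty$ exactly when some $U\in\mathcal H_t$ satisfies

$$f(r)=\langle Uu(r)\rangle\quad(r\le t),\qquad\text{and then }\ \|f\|_t^2=\langle U^2\rangle. \tag{6}$$

Second, for a function on the whole line, the Cauchy–Schwarz inequality gives

$$\|f\|_0^2\le\frac1{2\pi}\int\frac{|\hat f(\omega)|^2}{S(\omega)}\,d\omega . \tag{7}$$

Third, for Gaussian noise, the laws of $f+u$ and $f'+u$ on $(-\infty,0]$ differ in total variation by at most $\|f-f'\|_0$.

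Displacing the present state $x$ in the direction $v$ changes the signal, to first order, by $g_{x,v}$. We set

$$g_{x,v}(r)=Dh(\phi_rx)\,D\phi_r(x)\,v,\qquad J_x(v)=\|g_{x,v}\|_0^2,\qquad V_x=\{v:J_x(v)<\infty\}.$$

Then $V_x$ is a linear subspace and $J_x$ is a quadratic form on it. Since $f(r)^2\le k(0)\|f\|_0^2$ for $r\le0$, Eq. (4) gives $J_x(v)\ge c|v|^2$. Define a symmetric matrix $\Pi(x)$ and the number $B_*$ by

$$a\cdot\Pi(x)a=\sup_v\,[\,2a\cdot v-J_x(v)\,],\qquad B_*^2=\int\operatorname{tr}\Pi\,d\mu . \tag{8}$$

Thus $\Pi(x)$ is the inverse of $J_x$ on $V_x$ and is zero on the orthogonal complement. In particular, $B_*=0$ exactly when $V_x=\{0\}$ almost everywhere.

### B. Responses that approach $B_*$

Let $F$ be a smooth model with flow $\phi^F_t$, and put $\delta=\|F-G\|_{C^1}$. Extend the times in (E) to a sequence $t_1,t_2,\dots$ that is dense in $(-\infty,0]$. For $n\ge n_0$ set

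$$\Phi_n^F(y)=(h(\phi^F_{t_i}y))_{i\le n},\qquad C_n=(k(t_i-t_j))_{i,j\le n},\qquad W_n=(C_n+n^{-1}I)^{-1}.$$

Write $|e|_{W_n}^2=e\cdot W_ne$. The $n$th response is a measurably chosen minimizer

$$y(t)\in\arg\min_{y\in K}\big|(Y(t+t_i))_{i\le n}-\Phi_n^F(y)\big|_{W_n}. \tag{9}$$

It uses the model, the noise autocorrelation and $n$ samples. It does not use $\mu$ or $\sigma$.

To compute its deviation, take $t=0$ and put

$$X_n=D\Phi_n^G(x),\qquad \Pi_n=(X_n^TW_nX_n)^{-1},\qquad M_n=\Pi_nX_n^TW_n .$$

The data vector is $\Phi_n^F(x)+e$, where

$$e=b_n(x)+\sigma(u(t_i))_{i\le n},\qquad b_n=\Phi_n^G-\Phi_n^F .$$

Gronwall's inequality shows that $b_n$ is $O(\delta)$ in $C^1$ on bounded sets. In this computation constants may depend on $n$.

Minimality gives $|\Phi_n^F(y)-\Phi_n^F(x)|_{W_n}\le2|e|_{W_n}$. By Eq. (4), it follows that $|z|\le C|e|$ for small $\delta$. If $|e|$ is below a fixed threshold, $y$ is therefore interior to $K$, and

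$$D\Phi_n^F(y)^TW_n\,[\,e+\Phi_n^F(x)-\Phi_n^F(y)\,]=0 .$$

Here $D\Phi_n^F(y)=X_n+O(\delta+|e|)$, and the bracket equals $e-X_nz+O(\delta|e|+|e|^2)$. Hence

$$z=M_ne+O(\delta|e|+|e|^2).$$

Above the threshold the same estimate holds trivially, because $|z|\le C|e|$. We square and average. The cross term between $b_n$ and $u$ vanishes by independence, and we obtain

$$\langle|z|^2\rangle=A_n^2+\sigma^2B_n^2+O\big((\sigma+\delta)^3\big), \tag{10}$$

$$A_n^2=\int|M_nb_n|^2d\mu=O(\delta^2),\qquad B_n^2=\int\operatorname{tr}(M_nC_nM_n^T)\,d\mu .$$

It remains to find the limit of $B_n$. Use the coefficients $M_n^Ta$ in Eq. (5). Since $M_nX_n=I$, this gives $J_x(v)\ge2a\cdot v-a\cdot M_nC_nM_n^Ta$. Together with $C_n\le W_n^{-1}$, it yields

$$\Pi\le M_nC_nM_n^T\le\Pi_n . \tag{11}$$

Next, the forms

$$J^{(n)}(v)=|X_nv|^2_{W_n}=\sup_{a\in\mathbb R^n}\big[2a\cdot X_nv-a\cdot C_na-|a|^2/n\big]$$

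increase to $J_x(v)$, because the $t_i$ are dense. Fix $a\in\mathbb R^d$. The maximizers $v_n=\Pi_na$ of $2a\cdot v-J^{(n)}(v)$ are bounded, so a subsequence converges to some $v$. Along it, $\liminf J^{(n)}(v_n)\ge J^{(m)}(v)$ for every $m$. Therefore

$$\lim a\cdot\Pi_na\le2a\cdot v-J_x(v)\le a\cdot\Pi a .$$

So $\Pi_n$ decreases to $\Pi$. This also shows that $\Pi$ and its range $V_x$ are measurable. Dominated convergence completes the proof of the following statement.

**Theorem 1.** *The response (9) satisfies Eq. (10), and $B_n\to B_*$. In particular, $\limsup_{\sigma\to0}\mathcal D(\sigma)/\sigma^2\le B_*^2$.*

The gain can be passed on to a coupled model of the form (1). Let $\ell$ be the Lipschitz constant of $F$, take $\epsilon>\ell$, and solve $\dot{\tilde y}=F(\tilde y)-\epsilon[\tilde y-y(t)]$. By Gronwall's and Minkowski's inequalities, the stationary solution satisfies

$$\langle|\tilde y-x|^2\rangle^{1/2}\le\frac{\epsilon\langle|z|^2\rangle^{1/2}+\delta}{\epsilon-\ell}.$$

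### C. When $B_*$ vanishes

Let $\mathbb R^d=E^u_x\oplus E^{cs}_x$ be the Oseledets splitting into positive and nonpositive Lyapunov exponents.

**Lemma 1.** *For almost every $x$, $V_x\cap E^{cs}_x=\{0\}$. If (3) fails, then $V_x=\{0\}$ for almost every $x$.*

*Proof.* Let $v\in V_x$. By Eq. (6), $g_{x,v}$ agrees on the past with the Fourier transform of a finite measure without atoms. By Wiener's lemma, its mean square over $[-T,0]$ tends to zero. Equation (4) gives $|D\phi_tv|^2\le C\sum_{i\le n_0}g_{x,v}(t+t_i)^2$. Hence

$$\lim_{T\to\infty}\frac1T\int_{-T}^0|D\phi_t(x)v|^2dt=0\qquad(v\in V_x). \tag{12}$$

Stationarity of the noise gives

$$J_{\phi_tx}(D\phi_tv)=\|g_{x,v}\|_t^2, \tag{13}$$

which is nondecreasing in $t$. Thus $V_{\phi_tx}\subset D\phi_tV_x$ for $t\ge0$. The function $\dim V_{\phi_tx}$ is nonincreasing in $t$ and has constant integral, so it is constant along almost every orbit. It follows that $V$ is an invariant bundle.

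We claim that a measurable invariant subbundle $V'\subset V$ on which (13) is constant in $t$ must be trivial. Let

$$\Gamma_L=\{x:J_x(v)\le L|v|^2\text{ for all }v\in V_x\}.$$

These sets exhaust $\Lambda$, so $\mu(\Gamma_L)>0$ for some $L$. If $v\in V'_x$ and $\phi_tx\in\Gamma_L$, then $|D\phi_tv|^2\ge J_x(v)/L$. By the ergodic theorem, this happens for a positive fraction of negative times. Equation (12) then forces $v=0$, which proves the claim.

Suppose that (3) fails. Krein's theorem [19] states that in this case $\mathcal H_t$ does not depend on $t$. Take $v\in V_x$ for a typical $x$. By invariance, $\|g_{x,v}\|_t$ is finite for every $t$. Let $U_t$ represent $g_{x,v}$ up to time $t$, as in Eq. (6). Then $U_t-U_0$ is orthogonal to $u(r)$ for all $r\le\min(t,0)$. These variables span the whole space, so $U_t=U_0$. Thus (13) is constant on $V$, and the claim gives $V=\{0\}$.

Finally, for any spectrum, take $V'=V\cap E^{cs}$. Let $a_n(x)$ be the logarithm of the factor by which $D\phi_n$ expands $J$-volume on $V'_x$. It is the $n$th Birkhoff sum of $a_1$, and $a_1\ge0$ by (13). Almost every $x$ returns infinitely often to some $\Gamma_L$. At these times $a_n(x)\le o(n)$, since $E^{cs}$ has no positive exponent. The ergodic theorem gives $a_1=0$ almost everywhere.

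A linear map that preserves volume and shortens no vector is an isometry. Hence (13) is constant on $V'$ at integer times, and by monotonicity at all times. The claim gives $V'=\{0\}$. ∎

For the converse we use Sinai–Ruelle–Bowen (SRB) measures. These have a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Call the spectrum *regular* if one of the following holds.

* **(R1)** $S(\omega)\ge c(1+\omega^2)^{-m}$ for some integer $m$.
* **(R2)** The drive is analytic, and $S(\omega)\ge e^{-w(|\omega|)}$ for a nondecreasing $w\ge0$ with $\int_1^\infty w(\omega)\omega^{-2}d\omega<\infty$.

**Theorem 2.**

*(a) If (3) fails, then $B_*=0$ and $\mathcal D(\sigma)=o(\sigma^2)$.*

*(b) If $\mu$ is an SRB measure and the noise is Gaussian with a regular spectrum, then $V_x=E^u_x$ almost everywhere, $B_*>0$, and*

$$\mathcal D(\sigma)=\sigma^2B_*^2+o(\sigma^2).$$

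*(c) Suppose that the drive is analytic, $\mu$ is SRB, and the noise is Gaussian with $S$ continuous, positive and nonincreasing for large $\omega$. Then $\mathcal D(\sigma)/\sigma^2\to B_*^2$, and this limit is positive if and only if (3) holds.*

*Proof.* Part (a) follows from Lemma 1 and Theorem 1. Part (b) is proved in Appendices A and B. For (c), if (3) holds then (R2) holds with $w(\omega)=\max\{0,\sup_{0\le r\le\omega}\log(1/S(r))\}$. ∎

For example, $S(\omega)=e^{-|\omega|^\gamma}$ makes the $\sigma^2$ term unavoidable when $0<\gamma<1$ and removable when $\gamma\ge1$. Part (a) requires neither Gaussian noise nor hyperbolicity, and no mixing of the drive.

Drift within a known family $G(x,p)$ can be removed as well. Append $p$ to the state with $\dot p=0$, and suppose that (E) holds for the enlarged system. One response (9) then serves all $p$ whose attractors lie in the interior of $K$. The enlarged model is exact, so $A_n=0$.

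The $p$ component of a tangent vector is constant in time. By Eq. (12), it vanishes on $V_x$. Thus $V_x$, $J_x$ and $B_*$ are the same as if $p$ were known. **Removing the drift term does not increase the limiting noise coefficient $B_*$.**

## III. INBAND NOISE AND DRIFT

We call the noise *inband* if $k$ is the autocovariance of the clean signal $s(t)=h(x(t))$. The phase-randomized records of BRT are finite versions of the Gaussian process with this covariance. We assume that $\mu$ is weakly mixing, so that $\rho$ has no atoms. The signal-to-noise ratio is the same at every frequency. The best linear filter is therefore a constant gain, and it leaves an error $\sigma^2k(0)/(1+\sigma^2)$ in $s$.

For an analytic drive there is $\tau\in(0,1]$ such that $h(\phi_\zeta x)$ is holomorphic and bounded for complex $|\zeta|\le2\tau$ and $x$ in a complex neighborhood of $\Lambda$. Hence $s$ is holomorphic and uniformly bounded in the strip $|\operatorname{Im}t|<2\tau$. For $j\ge1$, Cauchy's estimates give

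$$\int\omega^{2j}\rho(d\omega)=\langle s^{(j)}(0)^2\rangle\le C(j!)^2\tau^{-2j}.$$

Summing the series for $\cosh a\omega$ shows that

$$\int e^{a|\omega|}\rho(d\omega)<\infty\quad\text{for some }a>0. \tag{14}$$

Since $\log S\le Se^{a|\omega|}-a|\omega|$, the integral in (3) equals $-\infty$. Theorem 2(a) now gives the following.

**Corollary.** *For every weakly mixing analytic drive satisfying (E), inband noise has $B_*=0$. The responses (9) obey the law (10) with $B_n\to0$.*

For hyperbolic drives we can give a rate and allow time-dependent drift of unknown form. Let the drive be analytic, and let $\Lambda$ be a locally maximal, uniformly hyperbolic set without equilibria. Let the noise be Gaussian, satisfy (14), and have

$$|k(t)|\le C(1+|t|)^{-\beta}\quad\text{for some }\beta>1. \tag{15}$$

Inband noise satisfies these conditions whenever the drive mixes at this rate. Faster mixing is known for an open and dense set of hyperbolic attractors [20].

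The response knows the nominal field $G$. The actual drive may be any curve in $\mathcal X_\delta$, the class of real-analytic curves that remain in a fixed small neighborhood of $\Lambda$ and satisfy $|\dot x-G(x)|\le\delta$. Define

$$\mathcal D(\sigma,\delta)=\inf_{\text{causal responses}}\ \sup_{x(\cdot)\in\mathcal X_\delta}\langle|z(0)|^2\rangle,$$

where the average is now over the noise.

**Theorem 3.** *For small $\sigma$ and $0\le\delta\le\sigma$,*

$$\mathcal D(\sigma,\delta)\le C\sigma^{4/3}\delta^{2/3}+e^{-c/\sigma^2}. \tag{16}$$

*In particular, $\mathcal D(\sigma)\le e^{-c/\sigma^2}$. If also $S(\omega)\ge ce^{-2\tau|\omega|}$, then $\mathcal D(\sigma,\delta)\ge c\,\sigma^{4/3}\delta^{2/3}$.*

The noise with $k(t)=\tau^2/(\tau^2+t^2)$ satisfies all these hypotheses. The exponents in Eq. (16) therefore cannot be improved under (14) and (15).

*Proof of the upper bound.* We first show that the response may use future samples. By Eq. (14), $\langle|u^{(j)}(t)|\rangle\le Cj!(2/a)^j$, so the noise has real-analytic sample paths. Thus $Y$ is real analytic, and its past determines all its values. The continuation is measurable, being the inverse of an injective Borel map. Every measurable function of the whole record is consequently a causal response.

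We use two facts about hyperbolic sets. The first is Lipschitz shadowing [21]. It states that a curve in $\mathcal X_\delta$ stays within $C\delta$ of a reparametrized orbit in $\Lambda$, and that the difference quotients of the reparametrization are within $C\delta$ of one. Hence there is $q\in\Lambda$, independent of the noise, with

$$|x(t)-\phi_tq|\le C\delta(1+|t|). \tag{17}$$

The second follows from local product structure [22]. There are $\epsilon_0,\lambda>0$ with the following property. If $q,q'\in\Lambda$ and $|\phi_tq-\phi_tq'|\le\eta\le\epsilon_0$ for $|t|\le T$, then some $|\vartheta_*|\le C\eta$ satisfies

$$|\phi_tq-\phi_{t+\vartheta_*}q'|\le C\eta\,e^{-\lambda(T-|t|)}\qquad(|t|\le T). \tag{18}$$

Fix $\vartheta_0\le1/2$ such that $|\phi_\alpha x-x|\ge c|\alpha|$ for $x\in\Lambda$ and $|\alpha|\le2\vartheta_0$. Let $N\ge1$ be an integer with $\delta N$ small. For integer $j$ put $\mathbf Y_j=(Y(j+t_i))_{i\le n_0}$. The response has two stages.

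1. Choose $q'\in\Lambda$ minimizing $\max_{|j|\le2N}|\mathbf Y_j-\Phi(\phi_jq')|$.
2. Choose $\hat\vartheta\in[-\vartheta_0,\vartheta_0]$ minimizing $\sum_{|j|\le N}|\mathbf Y_j-\Phi(\phi_{j+\vartheta}q')|^2$ over $\vartheta$, and output $y=\phi_{\hat\vartheta}q'$.

Write $\mathbf e_j=\mathbf Y_j-\Phi(\phi_jq)$ and $m=\max_{|j|\le2N}|\mathbf e_j|$. By Eq. (17), $\mathbf e_j$ is a nonrandom vector of size $O(\delta N)$ plus noise. For a small fixed $\epsilon_1$, we therefore have

$$\langle m^2\rangle\le C(\delta^2N^2+\sigma^2N),\qquad \Pr(m>\epsilon_1)\le CNe^{-c_1/\sigma^2}. \tag{19}$$

Suppose that $m\le\epsilon_1$. Minimality in the first stage and Eq. (4) give $|\phi_tq-\phi_tq'|\le Cm$ for $|t|\le2N$. Thus Eq. (18) holds with $T=2N$, $\eta=Cm$ and $|\vartheta_*|\le\vartheta_0$.

Let $\mathbf s(\alpha)=(\Phi(\phi_{j+\alpha}q))_{|j|\le N}$ and $\mathbf e=(\mathbf e_j)_{|j|\le N}$. By Eq. (18), the vector fitted in the second stage is within $r=Cme^{-\lambda N}$ of $\mathbf s(\vartheta-\vartheta_*)$, uniformly in $\vartheta$. Put $\alpha=\hat\vartheta-\vartheta_*$ and $\Delta=\mathbf s(\alpha)-\mathbf s(0)$. Comparing $\hat\vartheta$ with $\vartheta_*$ gives $|\mathbf e-\Delta|\le|\mathbf e|+2r$. After squaring,

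$$cN\alpha^2\le|\Delta|^2\le2|\alpha|Z+4r|\mathbf e|+4r^2,\qquad Z=\max_{|a|\le2\vartheta_0}|\mathbf e\cdot\mathbf s'(a)| .$$

Since $|\mathbf e|\le C\sqrt N\,m$, it follows that $\alpha^2\le CZ^2/N^2+Cm^2e^{-\lambda N}$.

To estimate $Z$, use

$$Z\le|\mathbf e\cdot\mathbf s'(0)|+\int_{-2\vartheta_0}^{2\vartheta_0}|\mathbf e\cdot\mathbf s''(a)|\,da .$$

The entries of $\mathbf s'$ and $\mathbf s''$ are bounded and nonrandom. Equation (15) then gives $\langle Z^2\rangle\le C(\delta^2N^4+\sigma^2N)$.

On the event $m\le\epsilon_1$, Eqs. (17) and (18) give $|z(0)|\le C(|\alpha|+me^{-\lambda N}+\delta)$. On its complement, $|z(0)|\le C$. Using Eq. (19), we conclude that

$$\langle|z(0)|^2\rangle\le C\Big(\frac{\sigma^2}N+\delta^2N^2+Ne^{-c_1/\sigma^2}\Big).$$

Take $N=\lceil\min\{(\sigma/\delta)^{2/3},e^{c_1/2\sigma^2}\}\rceil$. Then $\delta N\le2\sigma$ is small, and Eq. (16) follows.

*Proof of the lower bound.* Let $\delta>0$ and $N=(\sigma/\delta)^{2/3}$, and fix $q\in\Lambda$. Compare the two drives $\phi_tq$ and $\phi_{t+\vartheta(t)}q$, where

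$$\vartheta(t)=\kappa\delta Ne^{-t^2/N^2}.$$

Both belong to $\mathcal X_\delta$ if the constant $\kappa$ is small. The difference $f$ of their signals is holomorphic for $|\operatorname{Im}t|\le\tau$, where it satisfies $|f(t)|\le C\kappa\delta Ne^{-(\operatorname{Re}t/N)^2}$. Plancherel's theorem on the lines $\operatorname{Im}t=\pm\tau$ and Eq. (7) give

$$\|f\|_0^2\le C\kappa^2\delta^2N^3=C\kappa^2\sigma^2 .$$

For small $\kappa$, the laws of the two observed pasts are thus within $1/2$ in total variation. The two present states are at least $c\kappa\delta N$ apart. Any response has mean square error at least $c\delta^2N^2=c\sigma^{4/3}\delta^{2/3}$ for one of them. ∎

## IV. SUMMARY AND CONCLUSIONS

The law $A^2+\sigma^2B^2$ describes a particular response. Over all causal responses, and under the hypotheses of Theorem 2(c), the least noise coefficient is given by Eq. (8), and the Paley–Wiener condition decides whether it is positive. Inband noise from an analytic drive is too smooth to satisfy that condition. Although no linear filter reduces it at leading order, a nonlinear response can reduce its effect to $o(\sigma^2)$. For hyperbolic drives without drift, the remaining error is exponentially small.

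These results have limits. They depend on the high-frequency tail of the noise, and a broadband noise floor can restore $B_*>0$. By Eq. (11), a floor of amplitude $\nu\sigma$ leaves $B_*^2\le B_n^2+C(n)\nu^2$, so $B_*$ still tends to zero with $\nu$. The sensitivity $A_n$ to unstructured modeling error may grow with $n$.

The response in Theorem 3 uses analytic continuation, so it establishes what is possible and is not a stable algorithm. Its lower bound is proved for the stated spectra, and we have not shown that it holds for inband noise itself. All results here are analytical, and no numerical tests are reported.

Two of the applications proposed by BRT are affected. In communications, interference with the spectrum of an analytic chaotic carrier is asymptotically less harmful than any regular Gaussian noise of the same power. In non-destructive testing, identifiable parameter changes can be read directly from the enlarged response. Because $\Pi$ has no parameter component, their mean square error can be made an arbitrarily small multiple of $\sigma^2$.

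## APPENDIX A: SIGNALS ALONG UNSTABLE MANIFOLDS

We use the following structure of SRB measures [23]. The measure $\mu$ is a mixture of probability measures, each the image of a density on an open set $\mathcal U\subset\mathbb R^{\dim E^u}$ under a $C^1$ embedding $\psi:\mathcal U\to\Lambda$. The image of $\psi$ is a piece of an unstable manifold, its tangent space is $E^u$ almost everywhere, and

$$|\phi_t\psi(\theta)-\phi_t\psi(\theta')|\le Ce^{\lambda t}|\theta-\theta'|\qquad(t\le0). \tag{A1}$$

Here $\lambda>0$, and $C$ may depend on the piece.

Fix $\theta\in\mathcal U$ and a vector $\xi$. Put $x=\psi(\theta)$, $g=g_{x,D\psi(\theta)\xi}$, and

$$g^\sigma(t)=\sigma^{-1}\big[h(\phi_t\psi(\theta+\sigma\xi))-h(\phi_t\psi(\theta))\big].$$

**Lemma 2.** *If the spectrum is regular, then $\|g\|_0<\infty$ and $\|g^\sigma-g\|_0\to0$ as $\sigma\to0$.*

*Proof.* Assume (R1). The time derivatives of $g^\sigma$ up to order $m$ are difference quotients of smooth functions along the two orbits. They converge pointwise to those of $g$, and by (A1) they are bounded by $Ce^{\lambda t}$ on $t\le0$. Hence $g^\sigma\to g$ in the Sobolev space of order $m$ on $(-\infty,0)$. A bounded extension to the line and Eq. (7) give the assertion.

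Assume (R2). The functions $g^\sigma$ are holomorphic in the strip $|\operatorname{Im}t|\le\tau$ and converge pointwise to $g$. By (A1) and Gronwall's inequality, they are bounded by $Ce^{\lambda\operatorname{Re}t}$ in its left half and by $Ce^{b'\operatorname{Re}t}$ in its right half, for some $b'$.

Choose $b>\max(b',\lambda)$ and put $Q(t)=e^{\lambda t/2}+e^{bt}$. Decrease $\tau$ so that $b\tau\le\pi/4$. Then $|Q(t)|\ge Q(\operatorname{Re}t)/\sqrt2$ in the strip. Thus $R_\sigma=(g^\sigma-g)/Q$ is bounded by $Ce^{-c|\operatorname{Re}t|}$ and tends to zero pointwise. Shifting the contour and using dominated convergence, we get

$$|\hat R_\sigma(\omega)|\le o(1)\,e^{-\tau|\omega|}. \tag{A2}$$

We now cut off $Q$ in the future, using Ingham's construction [24]. Let

$$W(\omega)=w(2\omega)+\log(1+\omega),\qquad \omega_j=\inf\{\omega\ge1:W(\omega)\ge j\}\quad(j\ge1).$$

Then $\sum_j1/\omega_j\le\int_1^\infty W\omega^{-2}d\omega<\infty$. Let $\chi$ be the convolution of the uniform distributions on $[-e/\omega_j,e/\omega_j]$. It is supported in a bounded interval $[-L,L]$. Each factor with $\omega_j\le|\omega|$ contributes at most $1/e$ to $|\hat\chi(\omega)|$, so $|\hat\chi(\omega)|\le Ce^{-W(|\omega|)}$. Define

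$$\tilde Q=\sum_{\gamma\in\{\lambda/2,\,b\}}\frac{\chi*(e^{\gamma t}\mathbf 1_{t\le L})}{\int e^{-\gamma r}\chi(dr)} .$$

This function equals $Q$ for $t\le0$, and its Fourier transform is bounded by $Ce^{-W(|\omega|)}$.

Therefore $\tilde QR_\sigma=g^\sigma-g$ on the past. By (A2) and the convolution theorem, the transform of $\tilde QR_\sigma$ is at most

$$o(1)\big[e^{-W(|\omega|/2)}+e^{-\tau|\omega|/2}\big].$$

Monotonicity gives $w(\omega)/\omega\le\int_\omega^\infty w(r)r^{-2}dr\to0$. The square of the bracket is thus integrable against $e^{w(|\omega|)}$, and Eq. (7) yields $\|g^\sigma-g\|_0\to0$. The same argument applied to $g/Q$ gives $\|g\|_0<\infty$. ∎

Lemma 2 shows that $E^u_x\subset V_x$ almost everywhere. Together with Lemma 1, this gives $V_x=E^u_x$, and hence $B_*>0$.

## APPENDIX B: THE LOWER BOUND ON $B$

We prove that $\liminf\mathcal D(\sigma)/\sigma^2\ge B_*^2$ under the hypotheses of Theorem 2(b). With Theorem 1 and Appendix A, this completes the proof of that theorem.

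Fix one piece $\psi$, and let $\theta$ have its density. Replace the loss $|z|^2/\sigma^2$ by the smaller loss $\min(|z|^2/\sigma^2,L)$. Let $\xi$ be an independent centered Gaussian vector with covariance $R^2I$.

Translation is continuous in $L^1$, so the law of $\theta+\sigma\xi$ converges in total variation to that of $\theta$. We may therefore take the true state to be $\psi(\theta+\sigma\xi)$, extending $\psi$ by a constant outside $\mathcal U$. This changes the truncated risk by $o(1)$, uniformly over responses.

Now reveal $\theta$ to the response, which cannot increase the least risk. After centering and dividing by $\sigma$, the observation is $g^\sigma+u$ on the past. The quantity to be estimated is

$$\sigma^{-1}[\psi(\theta+\sigma\xi)-\psi(\theta)],$$

which tends to $D\psi(\theta)\xi$. By Lemma 2, the joint law of $\xi$ and the observation converges in total variation to that of $\xi$ and $g+u$. The loss is bounded and Lipschitz in the quantity estimated. The least risk therefore converges to that of the linear Gaussian problem.

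In that problem the posterior of $\xi$ is Gaussian with covariance $(\mathcal J+R^{-2}I)^{-1}$, where $\xi\cdot\mathcal J\xi=J_x(D\psi\,\xi)$. By Anderson's lemma [17], the posterior mean is optimal for the truncated loss. The least risk is thus

$$\big\langle\min(|D\psi\,\zeta|^2,L)\big\rangle,$$

where $\zeta$ is a centered Gaussian vector with that covariance.

Apply Fatou's lemma over $\theta$ and over the pieces. Then let $L\to\infty$ and $R\to\infty$, using monotone convergence. Since $V_x=E^u_x$, we have $D\psi\,\mathcal J^{-1}D\psi^T=\Pi(x)$. Hence

$$\liminf_{\sigma\to0}\frac{\mathcal D(\sigma)}{\sigma^2}\ge\int\operatorname{tr}\Pi\,d\mu=B_*^2 .\qquad∎$$

---

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[3] R. Brown, N. F. Rulkov and N. B. Tufillaro, Phys. Rev. E **50**, 4488 (1994); arXiv:chao-dyn/9411011.

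[4] S. C. Venkataramani, B. R. Hunt and E. Ott, Phys. Rev. E **54**, 1346 (1996).

[5] S. Zeeb, J. Kestler, I. Kanter and W. Kinzel, arXiv:1301.6929.

[6] H. Bessaih, E. Olson and E. S. Titi, Nonlinearity **28**, 729 (2015).

[7] D. Sanz-Alonso and A. M. Stuart, SIAM/ASA J. Uncertain. Quantif. **3**, 1200 (2015).

[8] W. Li and D. Sanz-Alonso, arXiv:2606.00480.

[9] J. Míguez and I. P. Mariño, arXiv:2607.17002.

[10] J. D. Farmer and J. J. Sidorowich, Physica D **47**, 373 (1991).

[11] K. S. Gurumoorthy, C. Grudzien, A. Apte, A. Carrassi and C. K. R. T. Jones, SIAM J. Control Optim. **55**, 741 (2017).

[12] S. P. Lalley, Ann. Statist. **27**, 461 (1999); S. P. Lalley and A. B. Nobel, arXiv:nlin/0604052.

[13] H. Kantz and T. Schreiber, *Nonlinear Time Series Analysis*, 2nd ed. (Cambridge University Press, 2004).

[14] A. J. Rojas, J. H. Braslavsky and R. H. Middleton, Automatica **44**, 3147 (2008).

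[15] D. Slepian, IRE Trans. Inf. Theory **4**, 65 (1958).

[16] E. Parzen, Ann. Math. Statist. **32**, 951 (1961).

[17] I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory* (Springer, 1981).

[18] T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[19] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976).

[20] M. Field, I. Melbourne and A. Török, Ann. of Math. **166**, 269 (2007).

[21] S. Yu. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706 (Springer, 1999), Sec. 1.5.

[22] T. Fisher and B. Hasselblatt, *Hyperbolic Flows* (European Mathematical Society, 2019), Chap. 6.

[23] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 509 (1985).

[24] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).
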